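\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of weighted approximation in $\mathbb{C}$]
{A short proof of weighted approximation in $\mathbb{C}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let subharmonic functions $\varphi_k$ on $\C$ increase to a function $\varphi$
that is locally bounded above. Wu and Forn\ae ss showed that the weighted spaces
of entire functions $H(\varphi_k)$ have dense union in $H(\varphi)$. We give a
short proof: multiply by $z$, approximate by means of H\"ormander's estimate, and
divide by $z$. The proof needs no strong openness theorem, no twisted
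$L^2$-estimate, and no division into cases according to the Riesz measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\psi$ be a measurable function on $\C^n$ that is locally bounded above, and
let $d\lambda$ be Lebesgue measure. Write
$$
\|f\|_\psi^2=\int_{\C^n}|f|^2e^{-\psi}\,d\lambda,
\qquad
H(\psi)=\{f\in\mathcal O(\C^n):\ \|f\|_\psi<\infty\}.
$$
By the mean value inequality, for each compact set $K$ there is a constant
$C_{K,\psi}$ with
\begin{equation}\label{eq:mean}
\sup_K|f|\le C_{K,\psi}\|f\|_\psi,\qquad f\in\mathcal O(\C^n).
\end{equation}
Thus $H(\psi)$ is a Hilbert space with a reproducing kernel $K_\psi(z,w)$.
Increasing the weight decreases the norm and enlarges the space. Throughout, we put
$$
\ell(z)=\log(1+|z|^2).
$$

Approximation along increasing sequences of weights goes back to Taylor \cite{T}.

\begin{theorem}[Taylor]
Let plurisubharmonic functions $\varphi_k$ on $\C^n$ increase to a
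plurisubharmonic function $\varphi$, and let $e^{-\varphi_1}$ be locally
integrable. Then every $f\in H(\varphi)$ is a limit, in the norm
$\|\cdot\|_{\varphi+\ell}$, of functions in $\bigcup_kH(\varphi_k+\ell)$.
\end{theorem}

Forn\ae ss and Wu \cite{FW} sharpened this by combining the strong openness
theorem of Guan and Zhou \cite{GZ} with a twisted $L^2$-estimate of Berndtsson
\cite{B}.

\begin{theorem}[Forn\ae ss--Wu]\label{th:FW}
Let plurisubharmonic functions $\varphi_k$ on $\C^n$ increase to a
plurisubharmonic function $\varphi$, and let $\epsilon>0$. Then
$\bigcup_kH(\varphi_k+\epsilon\ell)$ is dense in $H(\varphi+\epsilon\ell)$.
\end{theorem}

Versions on Stein manifolds are due to Li and Zhou, and to Xiao and Yu; see
\cite{XY} for an account. They also rely on strong openness, and they keep an
auxiliary weight unless the manifold is hyperconvex, which $\C$ is not. For
$n=1$, Wu and Forn\ae ss \cite{WF} removed the auxiliary weight. The purpose of
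this note is to give a simpler proof of their theorem.

\begin{theorem}[Wu--Forn\ae ss]\label{th:main}
Let $\varphi_1\le\varphi_2\le\cdots$ be subharmonic on $\C$, with limit $\varphi$
locally bounded above. Then $\bigcup_kH(\varphi_k)$ is dense in $H(\varphi)$.
\end{theorem}

\begin{remark}
The limit $\varphi$ need not be upper semicontinuous, and we will not regularize
it. If every $\varphi_k$ is identically $-\infty$, all the spaces are $\{0\}$.
Otherwise we discard finitely many terms, and so we assume from now on that
$\varphi_1\not\equiv-\infty$.
\end{remark}

The proof in \cite{WF} treats harmonic weights and weights with purely atomic
Riesz measure separately. In the remaining case it takes a piece of the Riesz
measure of each $\varphi_k$, replaces its potential by a multiple of $\ell$,
compares the resulting norms, and repeats the argument of \cite{FW} for the new
weights.

Our proof rests on two observations. First, the auxiliary weight costs only one
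dimension. For a suitable choice of origin, multiplication by $z$ identifies
$H(\varphi)$ with the kernel of $g\mapsto g(0)$ in $H(\varphi+\ell)$, and it does
the same for every $\varphi_k$. A dense subspace meets the kernel of a continuous
functional in a dense subspace of that kernel. So Theorem \ref{th:main} follows
from the corresponding statement for the weights $\varphi_k+\ell$.

Second, that statement does not require strong openness. The function
$e^{-\varphi_1}$ is locally integrable off a discrete set, and one cutoff function
removes this set together with the point at infinity. H\"ormander's original
estimate and dominated convergence then suffice. In particular, we use neither
Theorem \ref{th:FW} nor any result of \cite{WF}.

Several ingredients are borrowed. The scheme of cutting off and correcting by
$\overline\partial$ is that of \cite{T,FW,WF}, and the $L^2$ approach to openness
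behind \cite{FW} is due to Chen \cite{C}. Xiao and Yu \cite[Section 3]{XY} already
avoid the twisted estimate by replacing the auxiliary weight with a convex function
of it; our weight \eqref{eq:w} is a variant of this idea. Cutting off near a polar
set with a logarithmic potential is standard, and so is passing between weighted
spaces by multiplying by an entire function (see, for example, \cite{BLY}). We have
not seen the two observations above applied to Theorem \ref{th:main}.

The convergence of Bergman kernels obtained in \cite{WF} follows from
Theorem \ref{th:main} without solving a further $\overline\partial$-equation.

\begin{theorem}[Wu--Forn\ae ss]\label{th:kernel}
Under the hypotheses of Theorem \ref{th:main}, $K_{\varphi_k}(z,z)$ increases to
$K_\varphi(z,z)$ for every $z\in\C$.
\end{theorem}

Section 2 describes the singular set of $\varphi_1$ and constructs an exhaustion
function for its complement. Section 3 contains the inequality for division by
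$z$. Theorem \ref{th:main} is proved in Section 4, and Theorem \ref{th:kernel} in
Section 5.

\section{Singularities of subharmonic functions}

The first lemma is classical (compare \cite[Section 4.4]{H2}). We include its
proof.

\begin{lemma}\label{le:E}
There is a set $E\subset\C$, finite in every disc, such that $e^{-\varphi_1}$ is
locally integrable on $\Omega:=\C\setminus E$.
\end{lemma}

\begin{proof}
The Riesz measure $\mu=\frac1{2\pi}\Delta\varphi_1$ is locally finite, so
$E=\{a:\mu(\{a\})\ge2\}$ is finite in every disc. Given $a\notin E$, choose an open
disc $D$ centered at $a$ with $m:=\mu(D)<2$. By the Riesz decomposition theorem
\cite[Theorem 3.7.9]{R}, $\varphi_1$ is, on $D$, the sum of a harmonic function and
$$
p(z)=\int_D\log|z-\zeta|\,d\mu(\zeta).
$$
If $m=0$, then $p=0$. If $m>0$, Jensen's inequality for the probability measure
$\mu/m$ on $D$ gives
$$
e^{-p(z)}\le\frac1m\int_D|z-\zeta|^{-m}\,d\mu(\zeta).
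$$
Since $m<2$, the right side is integrable over $D$ by Tonelli's theorem. Hence
$e^{-\varphi_1}$ is integrable near $a$.
\end{proof}

Theorem \ref{th:main} is invariant under translations, so we assume that
$0\in\Omega$.

\begin{lemma}\label{le:rho}
There is a smooth function $\rho\ge0$ on $\Omega$ such that
$\rho_{z\bar z}=2\ell_{z\bar z}$ and every set $\{\rho\le t\}$ is a compact subset
of $\Omega$.
\end{lemma}

\begin{proof}
Let $a_1,a_2,\dots$ be the points of $E$; the list may be finite or empty. Put
$$
h_j(z)=\log\frac{|z-a_j|^2}{1+|a_j|^2},
\qquad
\rho=2\ell-\sum_j2^{-j}h_j .
$$
If $E$ is infinite, then $a_j\to\infty$, and so $h_j\to0$ locally uniformly on
$\C$. In every case, therefore, the sum is harmonic on $\Omega$ and tends to
$-\infty$ at each $a_j$. The Cauchy--Schwarz inequality gives $h_j\le\ell$, whence
$\rho\ge\ell\ge0$. Thus $\rho$ tends to $+\infty$ at infinity and at each point of
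$E$.
\end{proof}

\section{Comparison of the weights $\psi$ and $\psi+\ell$}

Since $|z|^2e^{-\ell}\le1$, we always have $\|zf\|_{\psi+\ell}\le\|f\|_\psi$. For
entire functions the reverse inequality holds up to a constant.

\begin{lemma}\label{le:div}
There is a constant $C$ such that
$$
\|f\|_\psi\le C\,\|zf\|_{\psi+\ell}
$$
for every entire function $f$ and every
$\psi\in\{\varphi_1,\varphi_2,\dots\}\cup\{\varphi\}$.
\end{lemma}

\begin{proof}
Fix a closed disc $D=\{|z|\le r\}$ in $\Omega$. Outside $D$ we have
$1\le(1+r^{-2})|z|^2e^{-\ell}$, so
$$
\int_{\C\setminus D}|f|^2e^{-\psi}\,d\lambda\le(1+r^{-2})\|zf\|_{\psi+\ell}^2 .
$$
The maximum principle, \eqref{eq:mean} and $\psi\le\varphi$ give
$$
\sup_D|f|=\frac1r\sup_{|z|=r}|zf|\le C_1\|zf\|_{\varphi+\ell}
\le C_1\|zf\|_{\psi+\ell},
$$
with $C_1$ independent of $f$ and $\psi$. Since $\psi\ge\varphi_1$, it follows that
$$
\int_D|f|^2e^{-\psi}\,d\lambda
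\le C_1^2\,\|zf\|_{\psi+\ell}^2\int_De^{-\varphi_1}\,d\lambda .
$$
The last integral is finite by Lemma \ref{le:E}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We use H\"ormander's estimate in one variable. It is a special case of
\cite[Theorem 2.2.1$'$]{H1}, because every plane domain is pseudoconvex.

\begin{lemma}[H\"ormander]\label{le:H}
Let $\Phi$ be subharmonic on a domain $U\subset\C$. Suppose that
$\Phi_{z\bar z}\ge\theta$ as distributions, where $\theta>0$ is continuous. For
each $v\in C_c^\infty(U)$ there is $u\in L^2_{\rm loc}(U)$ with $u_{\bar z}=v$ and
$$
\int_U|u|^2e^{-\Phi}\,d\lambda\le\int_U\frac{|v|^2}{\theta}\,e^{-\Phi}\,d\lambda ,
$$
provided the right side is finite.
\end{lemma}

\begin{proposition}\label{pr:dense}
The space $V=\bigcup_kH(\varphi_k+\ell)$ is dense in $H(\varphi+\ell)$.
\end{proposition}

\begin{proof}
Let $g\in H(\varphi+\ell)$ and $0<\delta<\frac12$. Fix a smooth function
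$\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$
and $|\chi'|\le2$. With $\rho$ as in Lemma \ref{le:rho}, define on $\Omega$
\begin{equation}\label{eq:w}
\eta=\chi(\delta\rho),\qquad w=\ell+e^{-\delta\rho}.
\end{equation}
Then $\eta\in C_c^\infty(\Omega)$ and $\ell\le w\le\ell+1$. Since
$\rho_{z\bar z}=2\ell_{z\bar z}>0$ and $2\delta e^{-\delta\rho}<1$,
$$
w_{z\bar z}=(1-2\delta e^{-\delta\rho})\,\ell_{z\bar z}
+\delta^2e^{-\delta\rho}|\rho_{\bar z}|^2
>\delta^2e^{-\delta\rho}|\rho_{\bar z}|^2 .
$$
The derivative $\eta_{\bar z}$ vanishes off the compact set
$A=\{1\le\delta\rho\le2\}\subset\Omega$, and on $A$ we have
$$
|\eta_{\bar z}|^2\le4\delta^2|\rho_{\bar z}|^2\le4e^2\,w_{z\bar z}.
$$
Also $e^{-\varphi_k}\le e^{-\varphi_1}$, which is integrable on compact subsets of
$\Omega$. So Lemma \ref{le:H} applies on $\Omega$ with $\Phi=\varphi_k+w$,
$\theta=w_{z\bar z}$ and $v=g\eta_{\bar z}$. It gives $u_k$ with
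$(u_k)_{\bar z}=g\eta_{\bar z}$ and
\begin{equation}\label{eq:u}
\|u_k\|_{\varphi_k+\ell}^2
\le e\int_\Omega|u_k|^2e^{-\varphi_k-w}\,d\lambda
\le4e^3\int_A|g|^2e^{-\varphi_k-\ell}\,d\lambda<\infty .
\end{equation}

The function $g_k=\eta g-u_k$ is holomorphic on $\Omega$, and
$\|g_k\|_{\varphi_k+\ell}<\infty$ because $\eta$ has compact support in $\Omega$.
As $\varphi_k+\ell$ is locally bounded above, $g_k$ is square integrable near each
point of $E$. These isolated singularities are therefore removable, and $g_k\in V$.
Since $\varphi_k\le\varphi$,
$$
\|g_k-g\|_{\varphi+\ell}\le\|(1-\eta)g\|_{\varphi+\ell}+\|u_k\|_{\varphi_k+\ell}.
$$
Let $k\to\infty$ with $\delta$ fixed. The integrand on the right of \eqref{eq:u} is
dominated by $|g|^2e^{-\varphi_1}\in L^1(A)$. Using $4e^3<81$, we obtain
$$
\limsup_{k\to\infty}\|g_k-g\|_{\varphi+\ell}
\le10\left(\int_{\{\rho\ge1/\delta\}}|g|^2e^{-\varphi-\ell}\,d\lambda\right)^{1/2}.
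$$
The right side tends to $0$ as $\delta\to0$, so $g$ lies in the closure of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $f\in H(\varphi)$. Then $zf\in H(\varphi+\ell)$, and Proposition
\ref{pr:dense} gives $g_j\in V$ with $\|g_j-zf\|_{\varphi+\ell}\to0$. By
\eqref{eq:mean}, $g_j(0)\to0$.

We may assume that $g_j(0)=0$ for all $j$. Indeed, if this fails, then the vector
space $V$ contains a function $q$ with $q(0)=1$, and we replace $g_j$ by
$g_j-g_j(0)q$, which has the same limit.

Now $f_j=g_j/z$ is entire. If $g_j\in H(\varphi_k+\ell)$, then
$f_j\in H(\varphi_k)$ by Lemma \ref{le:div} with $\psi=\varphi_k$. The same lemma
with $\psi=\varphi$ gives
$$
\|f_j-f\|_\varphi\le C\,\|g_j-zf\|_{\varphi+\ell}\longrightarrow0 .\qedhere
$$
\end{proof}

\begin{remark}
The last step is one-dimensional. In $\C^n$ with $n\ge2$, divisibility by $z_1$ is
no longer a single linear condition, and we make no claim about Theorem
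\ref{th:FW} with $\epsilon=0$ there.
\end{remark}

\section{Proof of Theorem \ref{th:kernel}}

\begin{proof}
Fix $z\in\C$. Recall that $K_\psi(z,z)$ is the least constant $M\ge0$ such that
$|f(z)|^2\le M\|f\|_\psi^2$ for all $f\in H(\psi)$. Hence $K_{\varphi_k}(z,z)$
increases to a limit $L\le K_\varphi(z,z)$. If $f\in H(\varphi_m)$ and $k\ge m$,
then $|f(z)|^2\le L\|f\|_{\varphi_k}^2$. Letting $k\to\infty$, we get by dominated
convergence
$$
|f(z)|^2\le L\|f\|_\varphi^2 .
$$
By Theorem \ref{th:main} and \eqref{eq:mean}, this inequality extends to all
$f\in H(\varphi)$. Therefore $K_\varphi(z,z)\le L$.
\end{proof}

\end{document}
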